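# Absence of spin gap in the lightly doped two-leg t-J ladder at small exchange

Claude

*Autonomous unpublished manuscript*

**Abstract.** The isotropic two-leg t-J ladder is proved to have no spin gap when $J/t$ and the hole density lie below fixed positive constants, however light the doping. Throughout this region the ground state energy density is obtained exactly in terms of that of the undoped ladder. The gapless regime conjectured in connection with NMR on Sr$_2$Ca$_{12}$Cu$_{24}$O$_{41}$ therefore exists at small doping and small exchange. In the region covered it is a partially or fully polarized ferromagnet without singlet pair correlations, and not a Tomonaga-Luttinger liquid.

## I. Introduction

Copper oxide ladders are among the simplest systems in which superconductivity can be studied next to a spin liquid. The undoped two-leg ladder has a singlet ground state and, numerically, a spin gap close to $J/2$ [1]. Holes were predicted to bind into pairs and to preserve a gap [2]. Exact diagonalisations of the isotropic t-J ladder support this picture at intermediate $J/t$, and give a gapless Tomonaga-Luttinger (TL) liquid at heavy doping [3].

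Mayaffre *et al.* [4] observed a residual Knight shift in Sr$_2$Ca$_{12}$Cu$_{24}$O$_{41}$ at the pressure where superconductivity appears. They attributed it to a transition out of the spin gap phase, and suggested that the t-J ladder also has a TL phase at small doping and small $J/t$. Later NMR work confirmed the low-lying excitations, although an activated component survives with them [5].

The small $J/t$ side of the phase diagram has since been studied mainly numerically. At $J=0$, density matrix calculations find a saturated ferromagnet up to a hole density $n_h\simeq0.2$ [6]. The rigorous results that we know of concern a single hole [7] or infinitely strong rung hopping [8]. Müller and Rice [9] found that on small clusters the ferromagnet survives up to $J/t\simeq0.03$. Beyond it they saw partial polarization, whose existence in the thermodynamic limit they left open, and evidence for gapless metallic behaviour.

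In two dimensions, variational, semiclassical and numerical arguments suggest that at small $J/t$ the holes gather in a ferromagnetic region which coexists with the undoped antiferromagnet [10]. The physical picture used below comes from that work. An approximate energy balance cannot decide whether there is a spin gap, however, since a periodic array of large droplets could be gapped.

We present a proof that the spin gap of the isotropic ladder vanishes in a full neighbourhood of the corner $n_h=J/t=0$, for all $n_h>0$. The main step is an operator inequality which assigns a positive energy to each hole-rich domain and has no error proportional to the length of the ladder.

## II. Theoretical results

We set $t=1$ and consider an open ladder of $L$ rungs,
$$
H=-\sum_{\langle ij\rangle\sigma}(\tilde c^\dagger_{i\sigma}\tilde c_{j\sigma}+{\rm h.c.})-J\,\Gamma,\qquad 
\Gamma=\sum_{\langle ij\rangle}\left(\tfrac14 n_in_j-\mathbf S_i\cdot\mathbf S_j\right),
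$$
with double occupancy excluded. Each term of $\Gamma$ projects on the singlet of a bond. There are $N$ holes and $M=2L-N$ electrons, with $N$ even and $|N-2n_hL|\le2$.

Let $g_d$ be the largest eigenvalue of $\Gamma$ on an undoped ladder of $d$ rungs. Joining two ladders adds two projectors, so $g_d+g_{d'}\le g_{d+d'}\le g_d+g_{d'}+2$. Hence $b=\lim g_d/d$ exists, $1\le b\le3$, and
$$bd-2\le g_d\le bd. \tag{1}$$
For polarized holes with Fermi momentum $k$, we write the dispersion, Fermi energy and pressure as
$$
\epsilon(\theta)=2-2\cos\theta,\quad \mu=\epsilon(k),\quad p(k)=\frac1\pi\int_0^k(\mu-\epsilon)\,d\theta=\frac2\pi(\sin k-k\cos k).
$$
Define $n_c$ by
$$p(2\pi n_c)=bJ, \tag{2}$$
and put $\bar n=\max(n_h,n_c)$, $k=2\pi\bar n$ and $p=p(k)$. Thus $bJ\le p\le k^3$.

**Theorem.** *There is a numerical constant $k_0>0$ such that the following holds for $0\le J\le p(k_0)/b$ and $0<n_h\le k_0/2\pi$. The $O(\cdot)$ terms refer to $L\to\infty$ at fixed $J$ and $n_h$.*

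*(i) The ground state energy is*
$$E_0=-(1+2\cos k)N-pL+O(1).$$

*(ii) The spin gap $\Delta_L=E_0(S^z=1)-E_0(S^z=0)$ is $O(1/L)$.*

*(iii) With a Zeeman term $-hS^z$, $h>0$, at temperature $T\ge0$, the magnetization per site obeys*
$$
\liminf_{L\to\infty} m(T,h)\ \ge\ m_s-\frac{k_BT\ln3}{h},\qquad m_s=\frac{n_h(1-\bar n)}{2\bar n}>0 .
$$
*For $n_h<n_c$ the spontaneous magnetization at $T=0$ is strictly below saturation.*

*(iv) In any ground state, the singlet pair correlation between two disjoint bonds at fixed separation, averaged along the ladder, is $O(1/L)$.*

In the proof, $c$ and $C$ denote positive numerical constants unless a dependence is shown. We use one outside result [11]: on a connected graph, the lowest nonzero eigenvalue of $\sum_{\langle ij\rangle}(1-P_{ij})$, with $P_{ij}$ the spin exchange, is at least that of the graph Laplacian. For a chain of $d\ge2$ sites or a ladder of $d\ge2$ rungs, the sum of the singlet projectors is therefore at least $2/d^2$ outside the states of maximal spin.

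### Kinetic energy as a sum of squares

Number the sites so that rung $y$ consists of $2y-1$ and $2y$. Leg bonds then join $s$ to $s+2$. The words "consecutive", "next to" and "interval" refer to this numbering. Number the electrons $1,\dots,M$ in the same order.

As in the Ogata-Shiba description of a chain [12], a state is a function $\Psi(X)\in(\mathbb C^2)^{\otimes M}$ of the hole positions $X$. Let $P_m$ exchange the spins of electrons $m$ and $m+1$, and let $\Pi_m=(1-P_m)/2$.

Order the creation operators by site, and multiply each basis state by $-1$ to the power of the sum of the rung indices of its electrons. A move $X\to X'$ then has matrix element $-U$, where

- $U=1$ for a move along a rung;
- $U=P_m$ when an electron jumps along a leg over another electron, the two being $m$ and $m+1$;
- $U=-1$ when an electron jumps along a leg over a hole.

Consequently
$$
H+3N=D+V_e-J\Gamma,\qquad 
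\langle\Psi,D\Psi\rangle=\sum_{\rm moves}\|\Psi(X')-U\Psi(X)\|^2+2\sum_X\nu(X)\|\Psi(X)\|^2. \tag{3}
$$
Here a move and its reverse are counted once, $V_e$ counts the holes on the two end rungs, and $\nu$ counts the bonds with both ends empty.

All terms of $D$ are nonnegative. A move *involves* the electron that moves and the electron, if any, that it jumps over. An empty leg bond with an electron between its ends (the pattern $\circ\bullet\circ$) involves that electron. Other empty bonds involve none.

For a set $\mathcal A$ of indices, let $D_{\mathcal A}$ be $D$ with $P_m$ replaced by $1$ for $m\notin\mathcal A$. In particular $D_\emptyset$ describes free spinless holes whose one-particle operator is the graph Laplacian.

For an interval $I$ of electrons, let $D_{\mathcal A}[I]$ be the sum of the terms that involve some electron of $I$ and none outside $I$. Let $\chi_I(X)$ be $1$ if a hole is next to an electron of $I$, and $0$ otherwise. Put $I_m=[m-2,m+3]\cap[1,M]$. The following is a local version of Nagaoka's connectivity argument [7].

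**Lemma 1.** *If $m\in\mathcal A$, $I\supset I_m$ and $|I|\le n$, then $\chi_I\Pi_m\le C(n)D_{\mathcal A}[I]$.*

*Proof.* Consider the holes lying between electrons $\min I-1$ and $\max I+1$, a missing electron being replaced by the end of the ladder.

Suppose there are at least two, and take two successive ones. Leg moves reduce the number of electrons between them to at most two. This gives $\circ\bullet\circ$ or one of the patterns $\circ\bullet\bullet\circ$, $\circ\circ\bullet$, $\bullet\circ\circ$, with the displayed electrons in $I$. Each of the last three produces $\circ\bullet\circ$ after a rung move, or after a leg move followed by a rung move, depending on the parity of its first site.

Hence $\|\Psi(X)\|$ is bounded by a sum of at most $n+3$ square roots of terms of $D_{\mathcal A}[I]$. At most $3n$ moves involving $I$ start from any configuration, so each term is used for a bounded number of $X$. The Cauchy-Schwarz inequality gives the bound on these configurations.

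Suppose there is exactly one hole. It moves in a fixed interval of $|I|+1$ sites, and $D_{\mathcal A}[I]$ reduces to one of finitely many finite-dimensional forms. It suffices to show that $\Pi_m$ annihilates the kernel of each.

In the kernel, $\Psi$ takes the same value $\beta_y$ on both sites of a complete rung. The two legs give $\beta_{y+1}=U\beta_y=U'\beta_y$, with $U\in\{P_j,1\}$ and $U'\in\{P_{j+1},1\}$ for some $j$. A state of three spins $1/2$ that is invariant under a cyclic permutation is symmetric. So in every case $U\beta_y=U'\beta_y=\beta_y$. Thus $\beta_y=\beta$ is constant and is invariant under all the transpositions carried by these bonds.

An end site of the interval may lack its rung partner. This cannot happen at an end of the ladder. The leg bond of such a site carries $1$ or a $P_j$ with $|j-m|\ge2$, since $I\supset I_m$. It follows that $P_m$ is carried by a bond between complete rungs, so $P_m\beta=\beta$. The values at the end sites are also invariant, because $P_j$ commutes with $P_m$. ∎

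Define $W=\sum_m\chi_{I_m}\Pi_m$. Call a maximal run of hole-free rungs a *void*, and let $\Gamma_v$ be the exchange operator inside the void $v$. Then
$$
D_\emptyset-D\le4W,\qquad \Gamma\le\sum_v\Gamma_v+4W. \tag{4}
$$
For the first inequality, a move carrying $P_m$ contributes
$$-4\,{\rm Re}\langle\Psi(X'),\Pi_m\Psi(X)\rangle\le2\|\Pi_m\Psi(X')\|^2+2\|\Pi_m\Psi(X)\|^2,$$
and at most two such moves start from any $X$. For the second, an occupied bond outside the voids is a leg bond with a hole next to one of its ends. Its projector is either $\Pi_m$ or the singlet projector of electrons $m$ and $m+2$, which is at most $2\Pi_m+2\Pi_{m+1}$.

### Reduction to free holes between walls

Fix an integer $q\ge192$. For each residue $r$ modulo $q$, let $D_r=D_{\mathcal A}$ with $\mathcal A=\{m\not\equiv r\}$. A bar over an $r$-dependent quantity denotes the average over $r$. Each $P_m$ is removed for exactly one $r$, so by (4)
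$$
D=\overline{D_r}-(D_\emptyset-D)/q\ \ge\ \overline{D_r}-4W/q. \tag{5}
$$

Cutting the sequence of electrons after each $m\equiv r$ produces *blocks* of at most $q$ electrons. The projectors on the maximal spin of the blocks commute with each other and with every term of $D_r$. For given $r$ we can therefore work in a sector where each block either has maximal spin or is *broken*, that is, orthogonal to the states of maximal spin.

For a broken block $B$, let $\hat B$ be $B$ extended by two electrons on each side, within $[1,M]$. The electrons of the sets $\hat B$ are called *pinned*. Write $D_r=D_r'+D_r''$, where $D_r''$ contains the terms that involve a pinned electron.

Lemma 1 gives two bounds on $D''_r$. First, $\Pi_m$ vanishes inside unbroken blocks, and $I_m\subset\hat B$ if $m,m+1\in B$. Taking $I=I_m$ gives $\sum_{m\not\equiv r}\chi_{I_m}\Pi_m\le CD''_r$, and hence
$$W\le C\,\overline{D''_r}, \tag{6}$$
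with $C$ independent of $q$.

Second, on a broken block the sum of the $\Pi_m$ is at least $2/q^2$. Taking $I=\hat B$ gives $\chi_{\hat B}\le C(q)D_r[\hat B]$. Each electron belongs to at most five sets $\hat B$. Therefore
$$D_r''\ge2\gamma V_r \tag{7}$$
for some $\gamma=\gamma(q)\in(0,1]$, where $V_r$ counts the holes next to a pinned electron.

For $q$ large and $J$ small, half of $\overline{D_r''}$ absorbs the terms $4W/q$ and $4JW$, by (6). Equations (3)–(7) then give
$$
H+3N\ \ge\ \overline{D'_r+\gamma V_r+V_e}-J\sum_v\Gamma_v. \tag{8}
$$

The operator $D'_r$ conserves the positions of the pinned electrons, and every transposition in it acts as the identity in the given sector. Fix these positions, and call the maximal intervals of sites without pinned electrons *segments*. A segment is *doped* if it contains a hole. Then
$$D'_r+\gamma V_r+V_e\ge\sum_\Lambda T_\Lambda ,$$
where $T_\Lambda$ describes free spinless holes on the segment $\Lambda$. Its one-particle operator is the Laplacian of $\Lambda$ plus a potential $\gamma$ on the first and last sites.

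**Lemma 2.** *Let $\Lambda$ contain $N_\Lambda\ge1$ holes, with $a$ sites before the first hole and $a'$ sites after the last. If $k$ is small enough in terms of $\gamma$, then for every integer $R\ge2$*
$$
T_\Lambda-\mu N_\Lambda+\frac p2\Big[|\Lambda|-(a-2R)_+-(a'-2R)_+\Big]\ \ge\ c_1k^2-\frac C{R^2},
$$
*where $c_1>0$ and $C$ are numerical constants.*

*Proof.* We first show that
$$T_\Lambda-\mu N_\Lambda+p|\Lambda|/2\ge c_1k^2. \tag{9}$$
Decompose a one-particle function on the complete rungs $y_1,\dots,y_2$ into bonding and antibonding parts $\phi$ and $\phi^-$. Let $\psi$ denote its values on end sites without a rung partner. The rung bonds contribute $2\|\phi^-\|^2$. Together with the end potentials and the bonds to unpartnered sites, they control $\psi$, $\phi_{y_1}$ and $\phi_{y_2}$. The one-particle form is thus at least
$$
\sum_y|\phi_{y+1}-\phi_y|^2+\gamma'\big(|\phi_{y_1}|^2+|\phi_{y_2}|^2\big)+\gamma'\big(\|\phi^-\|^2+\|\psi\|^2\big),\qquad \gamma'=c\gamma .
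$$
For small $k$, each hole in a level of the last term costs $\gamma'-\mu\ge k^2$. We need only treat the case where $n\ge1$ holes occupy bonding levels and the others are discarded.

Extend $\phi$ linearly to zero over $w=\lceil1/\gamma'\rceil$ steps at each end. The added gradient energy is at most the boundary term, and the norm does not decrease. By the min-max principle the $j$th bonding level is at least $\epsilon(\pi j/\ell)$, where $\ell=y_2-y_1+2w$ satisfies $2\le\ell\le|\Lambda|/2+2w$.

Levels with $\pi j/\ell>\pi/2$ lie above $\mu$ and may also be discarded. So assume $\kappa=\pi n/\ell\le\pi/2$. Since $\epsilon$ is convex on $[0,\pi/2]$, the trapezoidal rule gives
$$
\sum_{j=1}^n\big[\epsilon(\pi j/\ell)-\mu\big]+p\ell\ \ge\ \frac{\epsilon(\kappa)}2+\frac\ell\pi\int_\kappa^k(\mu-\epsilon)\,d\theta .
$$
Both terms on the right are nonnegative. If $\kappa\ge k/2$, the first is at least $ck^2$. Otherwise $\ell/\pi\ge2/k$, and the second is at least $ck^2$. Replacing $\ell$ by $|\Lambda|/2$ loses at most $2wk^3$, which proves (9) for small $k$.

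We now localize $a$ and $a'$ with the IMS formula [13]. For $i\ge0$, let $\eta_i(a)=\cos[\pi(a-iR)/2R]$ when $|a-iR|<R$, and zero otherwise. Then $\sum_i\eta_i^2=1$ for $a\ge0$. From any configuration, a bounded number of moves change $a$ or $a'$, each by at most two. The localization error is therefore at most $C/R^2$.

On the support of $\eta_i(a)\eta_j(a')$, the holes avoid the first $(i-1)_+R$ and the last $(j-1)_+R$ sites. These two numbers are also upper bounds on $(a-2R)_+$ and $(a'-2R)_+$. Restricting the Laplacian to the remaining interval puts a potential of at least $1\ge\gamma$ on each new end site. Equation (9) applies to that interval and gives the claim. ∎

### Exchange energy of the voids

The bound $\Gamma_v\le bd$ is sharp for an antiferromagnetic void, but wasteful for a ferromagnetic one. Long ferromagnetic voids occur with small but nonzero probability, so this waste would be extensive. The next lemma removes it while keeping the exact constant $b$.

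**Lemma 3.** *On $d$ consecutive hole-free rungs, let $\Gamma$ be the exchange operator and $\Gamma_r$ the sum of its bonds that lie inside a single block. Let $G_r$ project on the kernel of $\Gamma_r$. Then*
$$\Gamma\le(bd+C)\,(1-\overline{G_r}).$$

*Proof.* Each bond lies inside a block for at least $q-2$ values of $r$, so $\overline{\Gamma_r}\ge\frac34\Gamma$. Also $\Gamma_r\le bd(1-G_r)$. This proves the claim for $d$ below any fixed constant.

For large $d$ we compare the spectral subspaces of $\Gamma$ and $\Gamma_r$ by the method of Ref. [14]. Let $A$ be either operator and $\Pi$ a bond projector. Each site lies on at most three bonds, so the $n$-fold commutator of $A$ with $\Pi$ has norm at most $6^n(n+1)!$. Hence $\|e^{uA}\Pi e^{-uA}\|\le4$ for $|u|\le1/12$.

The difference $\Gamma-\Gamma_r$ contains at most $6d/q+3$ bonds. Differentiating in $u$ then shows that $e^{u\Gamma}e^{-u\Gamma_r}$ and $e^{u\Gamma_r}e^{-u\Gamma}$ have norm at most $\exp[u(24d/q+12)]$ for $0\le u\le1/12$. Take $u=1/12$ and use $q\ge192$ and $b\ge1$. With $\delta=e^{1-d/96}$ we obtain
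$$
\big\|\mathbf 1[\Gamma>bd/4]\,G_r\big\|\le\delta,\qquad
\big\|\mathbf 1[\Gamma_r>bd/2]\,\mathbf 1[\Gamma\le bd/4]\big\|\le\delta. \tag{10}
$$

Both sides of the lemma vanish on the states of maximal spin. Let $\Psi$ be a unit vector orthogonal to them. Write $\Psi=\Psi_1+\Psi_2$, with $\Psi_1$ in the subspace $\Gamma\le bd/4$ and $\Psi_2$ in its complement. Since $0\le\Gamma_r\le bd$,
$$G_r\le1-\frac{2\Gamma_r}{bd}+\mathbf 1[\Gamma_r>bd/2].$$
Apply this to $\Psi_1$, use (10) and average over $r$. For $\delta\le1$ the result is
$$
\langle\Psi,\overline{G_r}\Psi\rangle\le\|\Psi_1\|^2-\frac{3}{2bd}\langle\Psi_1,\Gamma\Psi_1\rangle+4\delta .
$$
Using $2/d^2\le\Gamma\le bd$ on this space, we find
$$
\Big\langle\Psi,\Big(\frac{\Gamma}{bd+1}+\overline{G_r}\Big)\Psi\Big\rangle\le1-\frac{\|\Psi_1\|^2}{bd^3}-\frac{\|\Psi_2\|^2}{bd+1}+4\delta .
$$
The right side is at most $1$ once $d$ exceeds a numerical constant. ∎

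Divide each void into two *margins* of $R$ rungs and a *core*. A void of at most $2R$ rungs is all margin. In a given sector, call a void *active* if it meets a broken block. We *mark* the margin sites that belong to broken blocks, and all core sites of active voids. Then
$$
\sum_v\Gamma_v\le\overline{\ \tfrac b2\,\#\{\text{marked sites}\}+C(R/q+1)\,\#\{\text{active voids}\}\ }. \tag{11}
$$

For the cores this is Lemma 3, since $G_r=1$ in sectors where the void is not active. The sum of the other bonds of a void is at most $(1+4/q)$ times the average over $r$ of those among them that lie inside a block. An unbroken block contributes zero. By (1), a broken block with $n$ sites in a margin contributes at most $bn/2+4$, including the bonds to the core. There are at most $4R/q+4$ such intersections per void, and at most $4R$ margin sites. This proves (11).

### Energy of the doped ladder

Let $\mathcal N_r$ be the number of doped segments. An active void contains a pinned electron. Unless it starts at the first rung, the last hole to its left is therefore the last hole of a segment. So there are at most $\mathcal N_r+1$ active voids.

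A marked site of a doped segment is not pinned, so it lies in the core of an active void. That void extends beyond the segment. The site must then lie before the first hole or after the last one, with a whole margin in between. The segment thus has at most $(a-2R)_++(a'-2R)_+$ marked sites.

Consider
$$K=H+(3-\mu)N+pL,$$
and assign $p/2$ of the last term to each site. On marked sites this pays for the first term of (11), because $bJ\le p$. On the unmarked sites of doped segments it supplies the bracket in Lemma 2. Combining (8), (11) and Lemma 2 gives
$$
K\ge\overline{\mathcal N_r}\,\big[c_1k^2-C/R^2-CJ(R/q+1)\big]-CJ(R/q+1).
$$
Take $R=\lceil\lambda/k\rceil$. Since $J\le k^3$, the error terms are at most $Ck^2(\lambda^{-2}+\lambda/q+k)$. Choose first $\lambda$ large, then $q$ large, which fixes $\gamma$, and finally $k_0$ small. For all $k\le k_0$ we obtain
$$
\boxed{\,K\ \ge\ c\,k^2\,\overline{\mathcal N_r}-k^2.\,} \tag{12}
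$$

For an upper bound, put all the holes in the first $\ell=\min(L,\lfloor\pi N/k\rfloor)$ rungs with all spins up. Fill the levels $-3+\epsilon(\pi j/(\ell+1))$, $j=1,\dots,N$. Their sum is $(\mu-3)N-p\ell+O(1)$.

On the remaining rungs take a Heisenberg ground state with $S^z=0$. By (1) its energy is $-bJ(L-\ell)+O(1)$. Either $bJ=p$ or $L-\ell=O(1)$, so this trial state has $\langle K\rangle=O(1)$. With (12), this proves (i). It also shows that in every ground state
$$\big\langle\overline{\mathcal N_r}\big\rangle=O(1). \tag{13}$$

### Magnetization, pairing and spin gap

The trial state has $S^z=2Lm_s+O(1)$. The free energy therefore obeys $F(h)\le E_0-2Lhm_s+O(1)$, while $F(0)\ge E_0-2Lk_BT\ln3$. Concavity in $h$ gives $2Lm\ge[F(0)-F(h)]/h$, which is the bound in (iii).

For the second part of (iii), note that $W\le2N_\downarrow$ and $\Gamma\le3N_\downarrow$, where $N_\downarrow$ counts down spins. By (3) and (4), $H\ge E_F-(8+3J)N_\downarrow$, with $E_F$ the lowest fully polarized energy. The polarized energy per site, $-n_h-\pi^{-1}\sin2\pi n_h$, is strictly convex. For $n_h<n_c$ the energy density in (i) is its tangent at $n_c$, and so lies strictly below it. The density of down spins therefore stays positive as $h\to0$.

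Next, let $W_\ell=\sum_m\chi_{[m-\ell,m+\ell]}\Pi_m$, with the intervals restricted to $[1,M]$. For $m\not\equiv r$, the projector $\Pi_m$ vanishes unless electron $m$ is pinned. The nearest hole on either side of a pinned electron is the first or last hole of a segment. Each such hole accounts, on its outer side, for at most $\ell+1$ values of $m$. Hence $W_\ell\le4(\ell+1)\overline{\mathcal N_r}$, and (13) gives
$$\langle W_\ell\rangle\le C(J,n_h)\,\ell\qquad\text{for all }\ell\ge1. \tag{14}$$

The pair correlation operator removes a singlet from one bond and creates it on another, empty, bond. By the Cauchy-Schwarz inequality, its expectation is bounded by the probability that one of the two bonds holds a singlet while the other is empty. The sum of these probabilities over translations is at most $C\langle W_\ell\rangle$, with $\ell$ of the order of the separation. Dividing by $L$ proves (iv).

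It remains to prove (ii). If some ground state has nonzero spin, then $\Delta_L=0$. Otherwise let $\Psi$ be a singlet ground state. We use trial states of the Horsch-von der Linden type [15].

Divide the electrons into $\lfloor M/\ell\rfloor$ intervals $I$ of length $\ell$, with a remainder at the end. Set $A_I=\sum_{m\in I}f_mS^z_m$, where $f_m=\min(i,\ell+1-i)$ for the $i$th electron of $I$. The vector $A_I\Psi$ has spin one. The Hamiltonian couples spins whose labels differ by at most two, and $f$ has slope at most one. Therefore
$$
\Delta_L\|A_I\Psi\|^2\le\tfrac12\langle[A_I,[H,A_I]]\rangle\le C\ell. \tag{15}
$$

The exchange of two spins of $I$ is a product of adjacent transpositions, each used at most twice. Their singlet projector is thus at most $4\ell\sum_{j,j+1\in I}\Pi_j$. Using $\sum f_m\ge\ell^2/4$, and inserting $\chi_I\le1$, we get
$$
\sum_I\|A_I\Psi\|^2=\frac13\sum_I\Big\langle\Big(\sum_{m\in I}f_m\mathbf S_m\Big)^2\Big\rangle\ge\frac{\ell^4}{48}\Big[\frac14\sum_I\langle\chi_I\rangle-4\ell\langle W_\ell\rangle\Big]. \tag{16}
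$$

We need to know that the holes are spread over many intervals. Since $\Gamma\le bL+2N$ and $\langle K\rangle=O(1)$, Eq. (3) gives $\langle D\rangle\le(\mu+2J)N+O(1)\le N/2+O(1)$. A run of $n$ consecutive holes contains at least $(n-2)/2$ empty rungs, and $2\nu\le D$. The mean number of runs is therefore at least $N/4-O(1)$.

Each interval touches at most $\ell+1$ runs, so $\sum_I\langle\chi_I\rangle\ge N/(16\ell)$ for $\ell\ll N$. Take $\ell=\lfloor\alpha L^{1/3}\rfloor$, with $\alpha>0$ small in terms of $J$ and $n_h$. By (14), the right side of (16) is then at least $c\ell^3N$. Summing (15) over $I$ gives
$$\Delta_L\le\frac{CM}{\ell^3N}=O(1/L).$$
This completes the proof. ∎

## III. Discussion

We now compare these results with earlier work on the phase diagram. For $0<n_h\le n_c$, the energy per site is exactly
$$e=-\tfrac12bJ-t\,(1+2\cos2\pi n_c)\,n_h .$$
The Maxwell construction between the Heisenberg ladder and free polarized holes thus has no correction at finite $J$, in any order. By (13), the mean number of hole-rich domains stays bounded as the ladder grows. This excludes a finite density of pairs, polarons or larger droplets. For $n_h\ge n_c$, the energy density is that of the saturated ferromagnet.

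The numerical Heisenberg energy, $-0.57804J$ per site [16], gives $b\simeq1.906$. Equation (2) then reads $n_c\simeq0.33\,(J/t)^{1/3}$ at small $J/t$. At $n_h=0.1$ it places the edge of the saturated phase at $J/t\simeq0.027$, close to the value $0.032$ extrapolated from small clusters [9]. This comparison is only indicative, since we have not shown that this point lies within the range of the theorem. Within that range, statement (iii) answers the question left open in Ref. [9]: partial ferromagnetism does survive in the thermodynamic limit.

Ref. [4] proposed that lowering $J/t$ at small doping could close the spin gap. Statement (ii) proves that the gap is indeed absent at small $J/t$. The bound on $J/t$ does not shrink as $n_h\to0$, so the spin gap phase cannot extend along the doping axis as a thin wedge.

The TL identification fails in this corner, however. A TL liquid has a finite susceptibility, whereas (iii) gives a spontaneous magnetization. The low temperature Knight shift would grow as the inverse of the applied field, which offers a way to tell the two gapless regimes apart. Statement (iv) shows that this loss of the gap also removes the singlet pair correlations.

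The limits of the result should be kept in mind. The constant $k_0$ given by the proof is very small and has not been evaluated. The theorem says nothing about $J/t\simeq0.3$ and $n_h\simeq0.2$, the values usually assumed for Sr$_2$Ca$_{12}$Cu$_{24}$O$_{41}$, and we do not propose ferromagnetism as the explanation of the NMR data. The spin gap at intermediate $J/t$ and the TL phase at heavy doping still rest on numerical evidence.

In summary, the isotropic two-leg t-J ladder has no spin gap at any sufficiently small positive doping once $J/t$ is below a fixed constant. Its energy density in this region is known exactly, and its ground state has spontaneous magnetization and no singlet pair correlations. How this regime joins the paired phase as $J/t$ increases remains open.
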